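\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[authoryear]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mm}{\mathscr{R}_n}

\title{Minimax rates for data-based price discrimination\\ without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller sees $n$ independent draws of a buyer's valuation and a scalar covariate, and then chooses a price for every covariate value. Xie, Zhu and Shishkin (2025) proved that the minimax revenue deficiency is of order $n^{-1/2}$ under strong concavity of revenue and five further conditions. We ask what remains if the optimal price is only known to have total variation at most $V$. If revenue is concave in the price, the minimax deficiency is of order $\sqrt{V/n}$, with no logarithmic loss. Neither curvature bounds nor smooth densities are needed. Attaining this rate requires a new strategy, because separate pricing in equal-length markets cannot guarantee better than $n^{-1/3}$. Without concavity, the minimax deficiency is of order $\sqrt{V/n}\,\log^{3/4}(en/V)$.
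\end{abstract}

\section{Introduction}

A firm that ranks its customers by a score can charge a different price at each score. To do so well, it needs the distribution of valuations at every score, whereas it typically has only a finite sample. The revenue lost for this reason measures the statistical cost of third degree price discrimination (3PD).

\citet{XZS} determined this cost on a class of well-behaved distributions. Their strategy splits the covariate range into $K\asymp n^{1/4}$ equal markets and applies empirical revenue maximization (ERM) in each. Its expected revenue falls short of the optimum by $O(n^{-1/2})$, and no strategy has a better worst-case rate. The theorem has six hypotheses: a Lipschitz conditional density, strongly concave revenue, interior optimal prices, differentiability in the covariate, bounds on second derivatives of revenue, and a covariate density bounded above and below. These exclude kinks and flat stretches in revenue, jumps in demand as the score changes, and scores that are discrete or unevenly spread.

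This paper starts from one consequence of those hypotheses: the optimal price has bounded total variation as a function of the covariate. We find the minimax deficiency, up to universal constants, both with and without concavity. Here $V$ is the variation bound, and $1\le V\le n$.

\begin{center}
\begin{tabular}{ll}
\hline
What the seller knows & Minimax deficiency\\
\hline
The six conditions of \citet{XZS} & $n^{-1/2}$\\
Optimal price has variation $\le V$; revenue is concave & $\sqrt{V/n}$\\
Optimal price has variation $\le V$ & $\sqrt{V/n}\,\log^{3/4}(en/V)$\\
Nothing; the benchmark is the best monotone price function & $n^{-1/2}\log^{3/4}(en)$\\
\hline
\end{tabular}
\end{center}

The second row is our main result. It keeps the rate of \citet{XZS} on a much larger class and gives the sharp dependence on $V$. The difficulty is that no single market size works. Where revenue has a kink, the seller needs markets of about $\sqrt n$ observations. Where it is nearly flat, she needs to pool a fixed fraction of the sample. Both cases can occur, in any pattern, within one distribution. Our strategy looks at nested markets of all sizes next to the buyer and reconciles the price ranges that they suggest. One version of it has rate $n^{-1/2}$ for every fixed $V$ and uses no information about the distribution.

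The last two rows show that concavity cannot be removed, and they say exactly what its removal costs. The lower bounds apply to all strategies and already hold for smooth densities and a uniform covariate. We also give the minimax rates for several covariates. In that case, unlike the scalar case, smoothness in the price changes the exponent.

\subsection{Related literature}

\paragraph{Pricing from samples.}
The closest work is \citet{XZS}. For a single price, sample complexity is studied by \citet{HMR}. \citet{DHP} allow a scalar signal, assume that it orders the valuations by stochastic dominance, and seek a fraction of the optimal revenue. Like us, they use the observations whose signals lie just below the buyer's. \citet{CGGG} compete with Lipschitz price functions in an adversarial online model with partial feedback. Their bound implies a deficiency of $n^{-1/(d+2)}$, up to logarithms, with $d$ covariates. \citet{CG} study nonparametric pricing from purchase decisions alone. In bilateral trade, \citet{DDFS} obtain $\sqrt T$ regret, up to logarithms, against monotone mechanisms by chaining only over profitable ones. Our Lemma~\ref{lem:erm} rests on a similar observation.

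\paragraph{Adaptation and chaining.}
Reconciling nested windows is the idea behind the methods of \citet{Lepski} and \citet{GN}. Maximizing a linearly tilted criterion is a standard device in monotone estimation \citep{Groeneboom}. We pass from random to fixed covariates by the leave-one-out argument of \citet{HLW}. This leads to a tracking problem measured by path length, as in \citet{Zinkevich}, although bounded gradients are not available here. The power $3/4$ comes from the matching theorem of \citet{LS}, and our upper bound uses its proof through ellipsoids \citep{Talagrand}. Our lower bound combines the multiscale tents of \citet{AKT} and \citet{LS} with the branching pattern of \citet{Laakso}. The rates for several covariates follow the pattern of those for classification boundaries \citep{MT}.

\section{Setup}

A buyer has a valuation $Y\in[0,1]$ and a covariate $X\in[0,1]$, with joint law $F$. The price $y$ earns $\ell_y(Y)\equiv y\one\{Y\ge y\}$. A pricing function is a measurable map $p\colon[0,1]\to[0,1]$. Define
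\[
r(y,x)\equiv y\,\PP(Y\ge y\mid X=x),\qquad R(p)\equiv\E\,r(p(X),X).
\]
We call $p^*$ \emph{optimal} if $p^*(x)$ maximizes $r(\cdot,x)$ for $F_X$-almost every $x$. The maximizer need not be unique. Let $\cB_V$ be the set of pricing functions with total variation $\TV(p)\le V$.

\begin{assumption}\label{as:iid}
The data $(Y_i,X_i)$, $1\le i\le n$, are independent draws from $F$.
\end{assumption}

\begin{assumption}[Bounded variation]\label{as:bv}
Some optimal pricing function $p^*$ belongs to $\cB_V$.
\end{assumption}

\begin{assumption}[Concavity]\label{as:conc}
For $F_X$-almost every $x$, $r(\cdot,x)$ is concave on $[0,1]$.
\end{assumption}

Assumption~\ref{as:iid} is in force throughout. Let $\cF_V$ be the class of laws satisfying Assumption~\ref{as:bv}, and let $\cF_V^{\rm c}$ be the class satisfying Assumptions~\ref{as:bv} and~\ref{as:conc}. Neither class restricts the law of $X$, and neither requires $r$ to be continuous in $x$. Monotone pricing functions lie in $\cB_1$, and $L$-Lipschitz ones lie in $\cB_L$. \citet{XZS} show that their conditions make $p^*$ Lipschitz, so their class is contained in $\cF_V^{\rm c}$ for a constant $V$.

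A strategy maps the data, and possibly independent random numbers, to a pricing function $\check p$. Its \emph{deficiency} is $R(p^*)-\E R(\check p)$. The minimax deficiency on a class $\cF$ is
\[
\mm(\cF)\equiv\inf_{\check p}\sup_{F\in\cF}\bigl(R(p^*)-\E R(\check p)\bigr).
\]

\paragraph{Notation.}
The letters $c$ and $C$ stand for positive universal constants, which may change between lines. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Only for Theorem~\ref{thm:d} may constants depend on the parameters of the class. The pointwise minimum of $p$ and $q$ is $p\wedge q$, and $\|p\|_1\equiv\E|p(X)|$.

\section{Two ERM strategies}

\subsection{Concave revenue}

The \emph{nested-markets} ERM strategy has one parameter $\Lambda\ge1$. For a buyer with covariate $x$, it proceeds as follows.

\begin{enumerate}
\item List the observations whose covariates precede $x$, nearest first. Ties, including ties with the buyer, are broken by independent uniform labels. Market $k$ consists of the first $k$ observations on the list. Here $k\ge0$ ranges up to the length of the list or $\Lambda^2$, whichever is smaller. Let $T_k(y)$ be the sum of $\ell_y(Y_i)$ over market $k$.

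\item Let $h_k$ be the largest of $1,\frac12,\frac14,\dots$ not exceeding $(k+\Lambda)/\Lambda^2$, and let $\cG_k\equiv h_k\mathbb{Z}\cap[0,1]$. Taking the smallest maximizer in case of ties, compute
\[
\alpha_k\equiv\arg\max_{y\in\cG_k}\{T_k(y)-\Lambda y\},\qquad
\beta_k\equiv\arg\max_{y\in\cG_k}\{T_k(y)+\Lambda y\}.
\]
Move these two prices inward: $a_k\equiv\alpha_k+h_k\one\{k>\Lambda\}$ and $b_k\equiv\beta_k-h_k$.

\item With $A_k\equiv\max_{j\le k}a_j$ and $B_k\equiv\min_{j\le k}b_j$, post the price
\[
\hat p_\Lambda(x)\equiv\min_k\max\{A_k,B_k\}.
\]
\end{enumerate}

\begin{theorem}\label{thm:concave}
For all $n\ge1$, $V\ge0$ and $\Lambda\ge1$,
\[
\sup_{F\in\cF_V^{\rm c}}\bigl(R(p^*)-\E R(\hat p_\Lambda)\bigr)\lesssim\frac{(1+V)\Lambda}{n}+\frac1\Lambda .
\]
The choice $\Lambda=\sqrt n$ gives $(1+V)/\sqrt n$ for all $V$ at once. For $1\le V\le n$, the choice $\Lambda=\sqrt{n/V}$ gives $\sqrt{V/n}$.
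\end{theorem}

Market $k$ suggests that the price should be at least $a_k$ and at most $b_k$. Small markets are nearby but give wide ranges. As $k$ grows, $A_k$ rises and $B_k$ falls, and the seller posts a price where they cross. The first term of the bound is the cost of the delay in noticing that the optimal price has moved. The second is the cost of noise and of the price grid.

The inward move in step~2 is what prevents a logarithmic loss in the proof. Because of it, the probability of posting a price above $y$ is controlled by the accumulated slope of revenue at $y$ itself. We can then account for the loss one price level at a time, without summing over market sizes.

\subsection{Arbitrary revenue}

Fix $1\le V\le n$ and a nonempty class $\cP\subset\cB_V$. Put $\epsilon\equiv\sqrt{V/n}$ and $K\equiv\lceil\sqrt{nV}\rceil$. If $V>n/16$, any price will do. Otherwise the \emph{pooled} ERM strategy is the following.

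\begin{enumerate}
\item Use $X_1,\dots,X_K$ to split $[0,1]$ into at most $2K+1$ markets: the points themselves and the intervals that remain when they are removed.
\item For $p\in\cP$, let $\pi p$ equal $\epsilon\lfloor\inf_Ip/\epsilon\rfloor$ on each market $I$.
\item Let $\hat p_\cP$ maximize empirical revenue on the other $n-K$ observations over the finite class $\cQ\equiv\{\pi p:p\in\cP\}$.
\end{enumerate}

\begin{theorem}\label{thm:general}
Let $1\le V\le n$ and $\rho\equiv\sqrt{V/n}\,\log^{3/4}(en/V)$.
\begin{enumerate}[label=(\roman*)]
\item If $\cP=\cB_V$, then $R(p^*)-\E R(\hat p_\cP)\lesssim\rho$ for every $F\in\cF_V$.
\item If $\cP$ is closed under pointwise minima of pairs, then $\sup_{p\in\cP}R(p)-\E R(\hat p_\cP)\lesssim\rho$ for every law $F$.
\end{enumerate}
\end{theorem}

Part (ii) covers the nondecreasing pricing functions and the $1$-Lipschitz ones, each with $V=1$. It allows atoms in the valuations. The reason is economic: a price just above a large mass of buyers cannot be nearly optimal, because a small discount would win them.

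\section{Information-theoretic limits}

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
Let $1\le V\le n$.
\begin{enumerate}[label=(\roman*)]
\item $\mm(\cF_V^{\rm c})\gtrsim\sqrt{V/n}$.
\item $\mm(\cF_V)\gtrsim\sqrt{V/n}\,\log^{3/4}(en/V)$.
\item Let $\cP$ be the class of nondecreasing pricing functions or the class of $1$-Lipschitz ones. For every strategy $\check p$ there is a law with $\sup_{p\in\cP}R(p)-\E R(\check p)\gtrsim n^{-1/2}\log^{3/4}(en)$.
\item On the class of laws that have a nondecreasing $1$-Lipschitz optimal pricing function, the minimax deficiency is $\gtrsim n^{-1/2}\log^{1/2}(en)$.
\end{enumerate}
For (ii) with $V=1$, and for (iii) and (iv), it suffices to use laws with uniform $X$ and a smooth conditional density whose first partial derivatives are bounded independently of $n$.
\end{theorem}

Parts (i)--(iii) match Theorems~\ref{thm:concave} and~\ref{thm:general}. Part (iv) shows that the rate $n^{-1/2}$ fails without concavity even when the densities are smooth and the optimal price is Lipschitz.

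The next result explains why the strategy of \citet{XZS} had to be replaced.

\begin{proposition}\label{prop:K}
Suppose that a strategy divides $[0,1]$ into $K=K_n$ equal intervals and posts one price in each, using only the observations in that interval. Whatever the choice of $K_n$, its worst-case deficiency on $\cF_1^{\rm c}$ is $\gtrsim n^{-1/3}$.
\end{proposition}

\subsection{Sketch of the proofs}

We begin with a revenue curve that is flat at its top. At each of $J\asymp\log n$ scales, the optimal price bends up or down along a small tent of slope $\sigma$, according to a hidden sign. At a scale of length $w$, the decisive buyers occupy an area of order $\sigma w^2$. A sign can then be hidden while being worth about $\sqrt{\sigma/n}$ per buyer. The slopes of the tents add up as a martingale, so we can afford $\sigma\asymp J^{-1/2}$. The total at stake is $J\sqrt{\sigma/n}\asymp J^{3/4}/\sqrt n$.

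Two points need care. First, the competing price curves must not cross, or the planted curve would not be optimal. Second, at each $x$ the seller may choose among as many as $2^{J}$ branches after seeing the data. Bounding the error for one sign at a time is therefore not enough, and we use a high moment of the posterior instead.

\section{Several covariates}

Now let $X\in[0,1]^d$ with $d\ge2$, and fix $\gamma\in[1,2]$ and $C_0\ge1$. Let $\cF_{d,\gamma}$ contain the laws that have a $1$-Lipschitz optimal pricing function $p^*$ such that, for almost every $x$,
\begin{equation}\label{eq:growth}
r(p^*(x),x)-r(y,x)\le C_0\,(p^*(x)-y)^\gamma\qquad\text{for all }y\le p^*(x).
\end{equation}
For $\gamma=1$, this inequality always holds. For $\gamma=2$, it holds when the optimum is interior and $|\partial_y^2r|\le2C_0$.

\begin{theorem}\label{thm:d}
For $d\ge2$, $\mm(\cF_{d,\gamma})\asymp n^{-\gamma/(2\gamma+d-1)}$.
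\end{theorem}

Thus the rate is $n^{-2/(d+3)}$ with bounded curvature and $n^{-1/(d+1)}$ without it. The two exponents would coincide at $d=1$.

\section{Discussion}

\citet{XZS} contrast the rate $n^{-1/2}$ for 3PD with the rate $n^{-2/3}$ for a uniform price. With one covariate, this contrast depends on strong concavity. Under plain concavity, a uniform price already has a worst-case deficiency of order $n^{-1/2}$: for $V=1$, the laws used in Theorem~\ref{thm:lower}(i) make $Y$ independent of $X$. By Theorem~\ref{thm:concave}, learning the entire pricing function then raises the worst-case deficiency only by a factor of order $\sqrt V$.

Our results concern expected revenue. The bound of \citet{XZS} at a fixed covariate value does not extend to our classes, because the data carry no information about a single point of probability zero.

\paragraph{Open problems.}
Two intermediate classes are not settled here. If the optimal price is Lipschitz and revenue is arbitrary, Theorems~\ref{thm:general}(i) and~\ref{thm:lower}(iv) place the power of the logarithm between $1/2$ and $3/4$. If Assumption~\ref{as:conc} is replaced by the regularity of \citet{Myerson}, which is concavity in the quantity sold, Theorem~\ref{thm:general} still applies. We do not know whether its logarithm can then be removed.

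\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Proofs for upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
We first record three facts about the strategy. The grids satisfy $\cG_k\subset\cG_j$ for $j\le k$, and
\begin{equation}\label{eq:mesh}
\frac{k+\Lambda}{2\Lambda^2}\le h_k\le\frac{k+\Lambda}{\Lambda^2}.
\end{equation}
For $k\le\Lambda$, we have $T_k(y)\le\Lambda y$, and hence $a_k=0$. Finally, $A_k$ is nondecreasing and $B_k$ is nonincreasing, so
\begin{equation}\label{eq:sandwich}
\min\{A_k,B_k\}\le\hat p_\Lambda(x)\le\max\{A_k,B_k\}\qquad\text{for every }k.
\end{equation}
Taking $k=0$ gives $0\le\hat p_\Lambda(x)\le1-h_0$.

\medskip\noindent\textbf{Step 1: reduction to a sequence.}
Add the new buyer to the sample, sort the $N=n+1$ observations by covariate and label, and call the $i$th of them round $i$. Let $c_i$ be the price that the strategy would post to round $i$ if the other $n$ observations were the sample. It depends only on the valuations in earlier rounds.

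Condition on all covariates and labels. The valuations are then independent, and their revenue functions $r_i$ are concave. These functions have maximizers $p_i$ with $\sum_i|p_i-p_{i-1}|\le V$. By exchangeability, the deficiency is $1/N$ times the unconditional mean of $\sum_i(r_i(p_i)-r_i(c_i))$. It therefore suffices to prove, under the conditioning, that
\begin{equation}\label{eq:goal}
\sum_{i=1}^N\E\bigl[r_i(p_i)-r_i(c_i)\bigr]\lesssim\Lambda(1+V)+N/\Lambda .
\end{equation}

\medskip\noindent\textbf{Step 2: the loss from overpricing.}
Each $r_i$ is concave, left-continuous and between $0$ and $y$. It is thus continuous, and hence absolutely continuous, on $[0,1]$. Put $\bar y=1-h_0$, and let $-m_i(y)$ be the right derivative of $r_i$ on $[0,\bar y)$. Concavity gives $m_i(y)\le1/(1-y)$, so by \eqref{eq:mesh},
\begin{equation}\label{eq:m}
m_i\text{ is nondecreasing, and }0\le m_i\le2\Lambda\text{ on }[p_i,\bar y).
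\end{equation}
The part of \eqref{eq:goal} due to $c_i>p_i$ equals
\[
O\equiv\sum_i\int_{p_i<y<\bar y}m_i(y)\,\PP(c_i>y)\,dy .
\]
For an integer $t\ge6$, say that $y\in[0,\bar y)$ is \emph{$t$-excluded at round $i$} if, for some $1\le k\le i-1$,
\begin{equation}\label{eq:excl}
y\ge\max_{i-k\le s\le i}p_s+\frac{tk}{\Lambda^2}
\qquad\text{and}\qquad
\sum_{s=i-k}^{i-1}m_s(y)\ge t\Lambda .
\end{equation}
This is a deterministic condition. It forces $k\le\Lambda^2$, so the strategy does examine market $k$. Let
\[
M_t\equiv\sum_i\int_{p_i<y<\bar y}m_i(y)\,\one\{y\text{ is not $t$-excluded at }i\}\,dy .
\]
We shall prove that
\begin{gather}
M_t\lesssim t^2\bigl(\Lambda(1+V)+N/\Lambda\bigr),\label{eq:mass}\\
\PP(c_i>y)\lesssim e^{-t/32}\quad\text{whenever $y$ is $t$-excluded at $i$}.\label{eq:tail}
\end{gather}
Exclusion becomes harder as $t$ grows and is impossible for $t>\Lambda^2$. Classifying each pair $(i,y)$ by the largest $t$ at which it is excluded gives
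\[
O\lesssim M_6+\sum_{t\ge6}e^{-t/32}M_{t+1}\lesssim\Lambda(1+V)+N/\Lambda .
\]

\medskip\noindent\textbf{Step 3: proof of \eqref{eq:mass}.}
This step uses only \eqref{eq:m} and the variation bound. Define the strictly increasing sequence
\[
\nu_i\equiv ti/\Lambda^2+\sum_{s=2}^i|p_s-p_{s-1}|.
\]
Let $W_i$ be the infimum of the prices excluded at round $i$, with $W_i=\bar y$ if there are none. All prices in $(W_i,\bar y)$ are excluded, so $M_t=\sum_i\int_{p_i<y<W_i}m_i$. Put $G_i\equiv(W_i-p_i)_+$.

Suppose that $y$ is excluded at $i$ by means of $k$. Then $y+\nu_{i+1}-\nu_i$, if it is less than $\bar y$, is excluded at $i+1$ by means of $k+1$. Consequently, for $l\le i$,
\begin{equation}\label{eq:wall}
W_i\le W_l+(\nu_i-\nu_l),\qquad G_i\le G_l+2(\nu_i-\nu_l).
\end{equation}

Divide the rounds into consecutive epochs. An epoch that starts at $l$ contains $i=l,l+1,\dots$ for as long as
\[
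\nu_i-\nu_l\le G_l/8\qquad\text{and}\qquad G_i\ge G_l/2 .
\]
If $G_l=0$, the epoch has one round and contributes nothing to $M_t$. Otherwise, each of its rounds satisfies
\[
|p_i-p_l|\le G_l/8,\qquad p_l+\tfrac38G_l\le W_i\le p_l+\tfrac98G_l .
\]
Only prices in an interval of length $\frac54G_l$ can contribute. Fix such a price $y$, and let $i$ be the last round of the epoch with $p_i<y<W_i$. Put $y'=\max\{y,\,p_l+G_l/4\}$. Then $y'<W_i$, so $y'$ is not excluded at $i$. On the other hand,
\[
y'\ge p_l+\nu_i-\nu_l\ge\max_{l\le s\le i}p_s+t(i-l)/\Lambda^2 .
\]
Thus the second inequality in \eqref{eq:excl} fails for $k=i-l$ (trivially so if $i=l$). With \eqref{eq:m}, this yields
\[
\sum_{s\text{ in the epoch}}m_s(y)\one\{p_s<y<W_s\}\le\sum_{s=l}^im_s(y')\le(t+2)\Lambda .
\]
The epoch therefore contributes at most $\frac54(t+2)\Lambda G_l$.

If the next epoch starts at $l'$, then either $\nu_{l'}-\nu_l>G_l/8$ or $G_{l'}<G_l/2$. In both cases, using \eqref{eq:wall} in the first,
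\[
G_l/2\le G_l-G_{l'}+6(\nu_{l'}-\nu_l).
\]
Summing over epochs gives $\sum_lG_l\le2+12\nu_N\le2+12(V+tN/\Lambda^2)$, which proves \eqref{eq:mass}.

\medskip\noindent\textbf{Step 4: proof of \eqref{eq:tail}.}
Take $k$ as in \eqref{eq:excl}, and write $h=h_k$ and $\bar p=\max_{i-k\le s\le i}p_s$. By \eqref{eq:sandwich}, $c_i>y$ implies that $b_k>y$ or that $a_j>y$ for some $j\le k$.

Suppose that $b_k>y$. Let $z$ be the smallest point of $\cG_k$ with $z\ge y$. Then $\beta_k=z+qh$ for an integer $q\ge1$, and $T_k(z+qh)-T_k(z)\ge-\Lambda qh$. By concavity, $r_s(z)-r_s(z+qh)\ge qh\,m_s(y)\ge0$ for each round $s$ in market $k$. These differences sum to at least $t\Lambda qh$. By Lemma~\ref{lem:window}(ii), the probability of this case is at most
\[
\sum_{q\ge1}e^{-(t-3)q/16}\lesssim e^{-t/16}.
\]

Suppose that $a_j>y$ for some $j\le k$. Then $k\ge j>\Lambda$, so $h\le2k/\Lambda^2$ and $y\ge\bar p+th/2$. Let $z$ now be the smallest point of $\cG_k$ with $z\ge\bar p$. We have $\alpha_j>y-h\ge z+(t/2-2)h$. Since $z\in\cG_j$, also $T_j(\alpha_j)-T_j(z)\ge\Lambda(\alpha_j-z)$. Write $h_j=2^{-w}h$ and $\alpha_j=z+qh_j$, so that $q\ge(t/2-2)2^w$. All revenue functions in market $k$ are nonincreasing to the right of $z$. For each pair $(w,q)$, apply Lemma~\ref{lem:window}(i) to the largest market $j\le k$ with mesh $2^{-w}h$. The probability of this case is at most
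\[
\sum_{w\ge0}\ \sum_{q\ge(t/2-2)2^w}e^{-q/16}\lesssim e^{-t/32}.
\]

\medskip\noindent\textbf{Step 5: the loss from underpricing.}
This loss is $\sum_i\int_0^{p_i}r_i'(y)\,\PP(c_i<y)\,dy$, where $r_i'$ is the left derivative. Note that $r_i'\le1$. Reflect the price axis: replace $p_i$ by $1-p_i$, take $\bar y=1$, and take $m_i(y)=r_i'(1-y)$. Then \eqref{eq:m} holds, so Step~3 applies unchanged.

In the original coordinates, exclusion now means that $y\le\underline p-tk/\Lambda^2$ and $\sum_{s=i-k}^{i-1}r_s'(y)\ge t\Lambda$, where $\underline p=\min_{i-k\le s\le i}p_s$. This forces $k\ge t\Lambda$. Hence $a_k=\alpha_k+h$ and $h=h_k\le2k/\Lambda^2$. By \eqref{eq:sandwich}, $c_i<y$ implies one of two events.
\begin{itemize}
\item $a_k<y$. If $z$ is the largest point of $\cG_k$ not above $y$, then $\alpha_k=z-qh$ with $q\ge1$, and $T_k(\alpha_k)-T_k(z)\ge-\Lambda qh$.
\item $b_j<y$ for some $j\le k$. If $z$ is the largest point of $\cG_k$ not above $\underline p$, then $\beta_j<z-(t/2-2)h$ and $T_j(\beta_j)-T_j(z)\ge\Lambda(z-\beta_j)$.
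\end{itemize}
Lemma~\ref{lem:window} bounds their probabilities by the same two sums as in Step~4. The summation in Step~2 now completes the proof of \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $V\le n/16$. Then $K\le n/2$ and $\epsilon\le1/4$.

\medskip\noindent\textbf{Approximation error.}
Fix $p\in\cP$. Since $\pi p\le p$, we have $R(p)-R(\pi p)\le\|p-\pi p\|_1$. Moreover, $(p-\pi p)(X)$ is at most $\epsilon$ plus the oscillation of $p$ on the market containing $X$.

For each of the exchangeable points $X,X_1,\dots,X_K$, consider its market in the partition made by the other $K$ points. A tied point has a singleton market. The markets of the untied points form two families of disjoint intervals. Hence the $K+1$ oscillations sum to at most $2V$, and
\begin{equation}\label{eq:approx}
\E\bigl[R(p)-R(\pi p)\bigr]\le\epsilon+2V/(K+1)\le3\epsilon .
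\end{equation}

\medskip\noindent\textbf{Estimation error.}
Condition on the first $K$ observations. Every member of $\cQ$ has variation at most $V+2K\epsilon\le4V$. It is determined by its first value and by at most $2K$ increments. The increments are integer multiples of $\epsilon$ whose absolute values sum to at most $4K\epsilon$. Therefore
\[
|\cQ|\le(K+1)\,2^{2K}\binom{6K}{2K}\le2^{9K}.
\]
Let $S$ be the least integer with $2^S\ge9K$. Restrict to $\cQ$ the partitions of $\cB_{4V}$ given by Lemma~\ref{lem:bv}, and replace the $S$th by the partition into singletons. Use $D_s\le1$ when $2^s\le V$, and H\"older's inequality for the remaining $O(\log(en/V))$ indices. This gives
\[
\sum_{s<S}\sqrt{2^sD_s(p)}\lesssim\sqrt V+\Bigl(\sum_s(2^sD_s(p))^2\Bigr)^{1/4}\log^{3/4}\frac{en}V\lesssim\sqrt V\log^{3/4}\frac{en}V .
\]
Also $2^S/(n-K)\lesssim\epsilon$. By Lemma~\ref{lem:erm}, the conditional mean of $\max_\cQ R-R(\hat p_\cP)$ is at most $\xi+C\rho$, with $\xi$ as defined there.

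In case (i), both $\xi$ and $R(p^*)-\max_\cQ R$ are at most $R(p^*)-R(\pi p^*)$. In case (ii), $\pi p\wedge\pi q=\pi(p\wedge q)\in\cQ$, so $\xi=0$. In each case, \eqref{eq:approx} finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:d}]
For $0<\delta\le1$, the $1$-Lipschitz maps $[0,1]^d\to[0,1]$ have a $\delta$-net in the supremum norm with at most $\exp(C\delta^{-d})$ members \citep{KT}. Put $\epsilon=n^{-1/(2\gamma+d-1)}$. Take an $\epsilon$-net within the class, lower its members by $\epsilon$, and truncate them at zero. The resulting class $\cQ$ contains a function between $p^*-2\epsilon$ and $p^*$. By \eqref{eq:growth}, both $R(p^*)-\max_\cQ R$ and $\xi$ are $O(\epsilon^\gamma)$.

For each $s\ge1$, partition $\cQ$ into at most $2^{2^{s-1}}$ sets of diameter $O(2^{-s/d})$, and let $\cA_s$ be the common refinement of the first $s$ of these partitions. We may end with singletons at a level $S$ with $2^S\lesssim\epsilon^{-d}$. Since $d\ge2$, Lemma~\ref{lem:erm} applies with $\Gamma\lesssim\epsilon^{-(d-1)/2}$. ERM over $\cQ$ thus has deficiency
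\[
\lesssim\epsilon^\gamma+\epsilon^{-(d-1)/2}n^{-1/2}+\epsilon^{-d}/n\lesssim\epsilon^\gamma .\qedhere
\]
\end{proof}

\section{Proofs for lower bounds}\label{app:lower}

Fix a smooth concave function $r_0$ on $[0,1]$ with $r_0(0)=r_0(1)=0$ and $r_0'(0)=1$. We require that it equal a constant $r_\circ\le1/100$ on $[1/3,2/3]$, and that $r_0''<0$ outside this interval. It is the revenue function of the smooth density $f_0=-(r_0/y)'$, which is positive on $(0,1]$. Throughout this appendix, $X$ is uniform. The hard laws $F_\theta$ have revenue functions
\begin{equation}\label{eq:family}
r_\theta(y,x)=r_0(y)+\sum_v\theta_vg_v(y,x),\qquad\theta_v\in\{-1,1\}.
\end{equation}
Lemma~\ref{lem:signs} bounds what any strategy can earn on average over $\theta$. We also fix a smooth odd function $\omega$ with $|\omega|\le1$, equal to $1$ on $[1/20,1/4]$ and to $0$ outside $[-0.26,0.26]$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
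Divide $[0,1]$ into $K=\lfloor V\rfloor$ equal intervals $I_v$. Let $\varphi$ be smooth and supported in $(1/4,3/4)$, with $|\varphi|\le1$ and $\varphi(y)=y-1/2$ on $[0.3,0.7]$. Put
\[
g_v(y,x)=\eta\,\varphi(y)\one\{x\in I_v\},\qquad\eta=c\min\{1,\sqrt{K/n}\}.
\]
On the support of $\varphi''$, the function $r_0''$ is negative and bounded away from zero. Hence each $r_\theta(\cdot,x)$ is concave if $c$ is small. There is an optimal pricing function that is constant on each $I_v$, so $F_\theta\in\cF_V^{\rm c}$. The price $1/2+\theta_v/6$ earns $r_\circ+\eta/6$. For small $c$, Lemma~\ref{lem:signs} applies with $J=1$ and $\zeta=1/12$. The average deficiency is at least $\eta/12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
First take $p^*(x)=(1+x)/3$ and
\[
r(y,x)=\min\{y,\ p^*(x)(1-y)/(1-p^*(x))\}.
\]
This defines a law in $\cF_1^{\rm c}$, and a price $y$ loses at least $|y-p^*(x)|/2$. Any pricing function that is constant on $K$ equal intervals loses at least $1/(24K)$.

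Next use the preceding construction with the strategy's own $K$ intervals. The strategy's expected revenue on $I_v$ depends on $\theta$ only through $\theta_v$. Its average revenue over all $\theta$ therefore equals its average over the two constant sign vectors. Both of these give laws with a constant optimal price, and one of them has deficiency at least $\eta/12$. Finally, $\max\{1/K,\min\{1,\sqrt{K/n}\}\}\ge n^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)--(iv)]
Fix a smooth function $\chi$, supported in $[0.4,0.6]$, with $0\le\chi\le1$ and $\chi_0\equiv\int\chi>0$. Let $K=\lfloor V\rfloor$ in (ii), and let $K=1$ in (iii) and (iv). Set
\[
J=1+\bigl\lfloor\tfrac1{10}\log_4(n/K)\bigr\rfloor,\qquad\mu=\tfrac1{10},\qquad\eta=c\sqrt{\sigma K/n},
\]
where $\sigma=\mu\sqrt{\chi_0/(16J)}$ in (ii) and (iii), and $\sigma=\mu/J$ in (iv). We describe one copy of the construction on $[0,1]$. The full construction places $K$ copies side by side, each compressed by the factor $K$ in $x$ and each with its own signs.

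\medskip\noindent\textbf{Step 1: a tree of disjoint regions.}
For $s\in[0,1]$, let $\delta(s)=\min\{s,1-s\}$ and $\tau(s)=(\delta(s)-1/4)_+$. An \emph{edge} $v$ of generation $j$ consists of an interval $I=(i4^{-j},(i+1)4^{-j})$ and an affine function $e$ on $I$. Its local coordinates and its \emph{lens} are
\[
s=4^jx-i,\qquad u=4^j(y-e(x))/\sigma,\qquad L_v=\{(y,x):x\in I,\ |u|<\tfrac23\delta(s)\}.
\]
The root is $e(x)=1/2+\mu(x-1/2)$ on $(0,1)$. Its lens lies in the strip $1/3<y<2/3$. The children of $v$ are the restrictions of $e\pm\sigma4^{-j}\tau(s)$ to the four quarters of $I$. There is one child on each outer quarter and there are two on each inner quarter.

In the coordinates of $v$, the lenses of its children are given by
\[
|u\mp\tau(s)|<\tfrac23\operatorname{dist}(s,\tfrac14\mathbb{Z}).
\]
On the outer quarters, $\tau=0$, and these lenses lie in $L_v$. On the inner quarters, the distance equals $\min\{\tau,1/4-\tau\}$. The upper lens then satisfies
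\begin{equation}\label{eq:lens}
0<\tau/3<u<\tau/3+1/6<\tfrac23\delta(s),
\end{equation}
and the lower lens is its mirror image. So the children's lenses are disjoint and lie in $L_v$. Over any $x$ there are at most $2^j$ lenses of generation $j$.

\medskip\noindent\textbf{Step 2: the perturbations.}
For each edge of generation $j<J$, let $g_v=\eta\chi(s)\omega(u)$. Where $\chi(s)\ne0$, we have $\frac23\delta(s)>0.26$, so $g_v$ is supported in $L_v$. We also have $0.15\le\tau\le0.25$ there. By \eqref{eq:lens}, $g_v$ equals $\eta\chi(s)$ on the upper children's lenses and $-\eta\chi(s)$ on the lower ones. In particular, $\partial_yg_v=0$ on the lenses of all descendants of $v$.

Conditions (b) and (c) of Lemma~\ref{lem:signs} follow. In (c), the chains are the maximal nested sequences of lenses of generations $0,\dots,J-1$ over $x$. For (a), after compression,
\[
n\!\iint(\partial_yg_v)^2\lesssim\frac{n\eta^2}{\sigma K}=c^2,\qquad
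|\partial_yg_v|\lesssim\frac{\eta4^J}{\sigma}\lesssim c\,\sqrt J\,(n/K)^{-2/5}\lesssim c .
\]
For small $c$, every strategy therefore satisfies
\begin{equation}\label{eq:avg}
\text{average over $\theta$ of }\E R(\check p)\le r_\circ+\chi_0\eta J/4 .
\end{equation}

When $K=1$, all edges have slope $O(\sqrt J)$. The partial derivatives of $\sum_v\theta_vg_v$ of order at most two are thus $O(J\eta(4^J\sqrt J/\sigma)^2)=O(1)$. This proves the claim about the densities.

\medskip\noindent\textbf{Step 3: the optimal price.}
Let $p_0$ be the root. On each interval of generation $j$, $p_j$ coincides with an edge $v$. On that interval, set $p_{j+1}=p_j+\theta_v\sigma4^{-j}\tau(s)$. These functions are continuous and piecewise affine.

At any $(y,x)$, generation $j$ contributes at most $\eta\chi(4^jx\bmod1)$ to \eqref{eq:family}. For almost every $x$, the point $(p_J(x),x)$ lies in the child lens selected by $\theta$ at every generation, so it attains all $J$ bounds. Hence $p_J$ is optimal, and
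\begin{equation}\label{eq:opt}
R(p_J)=r_\circ+\chi_0\eta J .
\end{equation}
For fixed $\theta$ and uniform $x$, the slopes $p_j'(x)$ form a martingale. It starts at $\mu$ and has increments of size at most $\sigma$.

\medskip\noindent\textbf{Step 4: the three conclusions.}
For (ii), each copy has variation $\int|p_J'|\le\mu+\sigma\sqrt J\le2\mu$. The jumps between copies have size $\mu$, so $F_\theta\in\cF_V$. By \eqref{eq:avg} and \eqref{eq:opt}, the average deficiency is at least $\frac34\chi_0\eta J\asymp\sqrt{K/n}\,J^{3/4}$.

For (iv), $0\le p_J'\le2\mu$. The same comparison gives $\eta J\asymp\sqrt{J/n}$.

For (iii), define $\tilde p$ by stopping the recursion on an interval as soon as $|p_j'-\mu|>\mu/2$ there. Then $\tilde p$ is continuous with slopes in $[0,2\mu]$, so it is nondecreasing and $1$-Lipschitz. By Kolmogorov's maximal inequality, it differs from $p_J$ on a set of measure at most $4J\sigma^2/\mu^2=\chi_0/4$. On that set it loses at most $2\eta J$. Thus $R(\tilde p)\ge r_\circ+\chi_0\eta J/2$, and \eqref{eq:avg} leaves a gap of order $J^{3/4}/\sqrt n$.
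\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:d}]
Let $1/\epsilon=10\lceil n^{1/(2\gamma+d-1)}\rceil$, and divide $[0,1]^d$ into cubes $I_v$ of side $\epsilon$. Let $I_v^\circ$ be the concentric cube of side $\epsilon/2$. Put $\eta=c\epsilon^\gamma$ and
\[
g_v(y,x)=\eta\,\omega\bigl((y-\tfrac12)/\epsilon\bigr)\one\{x\in I_v^\circ\}.
\]
The function equal to $1/2+\theta_v\min\{\operatorname{dist}(x,\partial I_v),\epsilon/5\}$ on $I_v$ is $1$-Lipschitz and optimal. It earns $r_\circ+2^{-d}\eta$.

The left side of \eqref{eq:growth} is zero if $p^*(x)-y\le\epsilon/20$. It is at most $2\eta$ if $y\ge1/3$. If $y<1/3$, it is at most $r_\circ+\eta$, while $p^*(x)-y>1/7$. So \eqref{eq:growth} holds for small $c$. Since $|\partial_yg_v|\lesssim c$ and $n\iint(\partial_yg_v)^2\lesssim n\eta^2\epsilon^{d-1}\lesssim c^2$, Lemma~\ref{lem:signs} applies with $J=1$ and $\zeta=2^{-d-1}$. The average deficiency is at least $2^{-d-1}\eta$.
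\end{proof}

\section{Auxiliary lemmas}

\begin{lemma}\label{lem:moment}
Let $Y$ have revenue function $r$. For $0\le z\le y\le1$,
\[
\E(\ell_y-\ell_z)^2\le\E|\ell_y-\ell_z|\le2(y-z)+r(z)-r(y).
\]
\end{lemma}

\begin{proof}
The difference $Z=\ell_y-\ell_z$ satisfies $|Z|\le1$ and $Z_+\le y-z$. Take expectations in $|Z|=2Z_+-Z$.
\end{proof}

\begin{lemma}\label{lem:window}
Let $Y_1,\dots,Y_k$ be independent, with revenue functions $r_s$, and let $T_j(y)=\sum_{s\le j}\ell_y(Y_s)$. Suppose that $h\ge1/(2\Lambda)$ and $k\le2\Lambda^2h$, as holds for $h=h_k$. Let $y,z$ be prices with $u=|y-z|$ and $\delta_s\equiv r_s(z)-r_s(y)\ge0$ for all $s$.
\begin{enumerate}[label=(\roman*)]
\item $\PP\bigl(\max_{j\le k}\{T_j(y)-T_j(z)\}\ge\Lambda u\bigr)\le e^{-u/(16h)}$.
\item If $\sum_s\delta_s\ge t\Lambda u$, then $\PP\bigl(T_k(y)-T_k(z)\ge-\Lambda u\bigr)\le e^{-(t-3)u/(16h)}$.
\end{enumerate}
\end{lemma}

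\begin{proof}
Let $\lambda=1/(8\Lambda h)\le1/4$ and $Z_s=\ell_y(Y_s)-\ell_z(Y_s)$. By Lemma~\ref{lem:moment}, $\E Z_s^2\le2u+\delta_s$. Since $e^w\le1+w+w^2$ for $w\le1$, we get $\E e^{\lambda Z_s}\le\exp(-\lambda\delta_s/2+2\lambda^2u)$. Hence
\[
\exp\Bigl(\lambda\{T_j(y)-T_j(z)\}+\frac\lambda2\sum_{s\le j}\delta_s-2\lambda^2uj\Bigr)
\]
is a nonnegative supermartingale starting at $1$. Note that $2\lambda^2uk\le\lambda\Lambda u/2=u/(16h)$. On the event in (i), the supermartingale reaches $e^{u/(16h)}$. On the event in (ii), it reaches $e^{(t-3)u/(16h)}$. The maximal inequality gives both bounds.
\end{proof}

Call a sequence of partitions $\cA_0,\cA_1,\dots$ of a set \emph{admissible} if $\cA_0$ has one cell, each partition refines the previous one, and $|\cA_s|\le2^{2^s}$. For a set of pricing functions, let $D_s(p)$ be the $\|\cdot\|_1$-diameter of the cell of $\cA_s$ containing $p$.

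\begin{lemma}\label{lem:erm}
Let $\cQ$ be a finite set of pricing functions with an admissible sequence whose $S$th partition consists of singletons. Put
\[
\Gamma=\max_{p\in\cQ}\sum_{s<S}\sqrt{2^sD_s(p)},\qquad\xi=\max_{p,q\in\cQ}R(p\wedge q)-\max_{p\in\cQ}R(p)\ge0 .
\]
If $\hat p$ maximizes empirical revenue over $\cQ$ on $m$ independent observations, then
\[
\max_\cQ R-\E R(\hat p)\le\xi+C\bigl(\Gamma/\sqrt m+2^S/m\bigr).
\]
\end{lemma}

\begin{proof}
Write $\Delta(p)=\max_\cQ R-R(p)$ and $\ell_p=\ell_{p(X)}(Y)$. Apply Lemma~\ref{lem:moment}, conditionally on $X$, to the pairs $(q\wedge q',q)$ and $(q\wedge q',q')$. Adding the results gives
\begin{equation}\label{eq:var}
\E(\ell_q-\ell_{q'})^2\le2\|q-q'\|_1+2\xi+\Delta(q)+\Delta(q')\qquad(q,q'\in\cQ).
\end{equation}
In each cell, fix a member with the largest true revenue. Let $p_s$ be the member fixed in the cell of $\cA_s$ containing $p$. Then $\Delta(p_s)\le\Delta(p)$, $p_S=p$, and $p_0$ maximizes $R$ on $\cQ$. By \eqref{eq:var}, the increment $Z=\ell_{p_s}-\ell_{p_{s-1}}$ has second moment at most $2(D_{s-1}(p)+\xi+\Delta(p))$.

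There are at most $2^{2^s}$ increments at level $s$. Fix $w\ge2$. Bernstein's inequality and a union bound show that, outside an event of probability $\sum_{s\ge1}2^{2^s}e^{-w2^s}\le e^{-w}$, the empirical mean of every level-$s$ increment, for every $s$, exceeds its expectation by at most
\[
\sqrt{2w2^s\,\E Z^2/m}+w2^s/m .
\]
The empirical revenue of $\hat p$ is at least that of $p_0$. Summing along the chain of $\hat p$ therefore gives
\[
\Delta(\hat p)\le Cw\Bigl(\Gamma/\sqrt m+\sqrt{2^S(\xi+\Delta(\hat p))/m}+2^S/m\Bigr).
\]
It follows that $\Delta(\hat p)\le\xi+Cw^2(\Gamma/\sqrt m+2^S/m)$ with probability at least $1-e^{-w}$. Integrate over $w$.
\end{proof}

\begin{lemma}\label{lem:bv}
For $V\ge1$ and any law of $X$, the set $\cB_V$ has an admissible sequence with $\sum_s(2^sD_s(p))^2\lesssim V^2$ for all $p$.
\end{lemma}

\begin{proof}
We use the following case of the ellipsoid theorem \citep[Section~4.1]{Talagrand}. The set $\mathcal{E}=\{t\in\ell^2:\sum_{i\ge1}i^2t_i^2\le1\}$ has an admissible sequence such that $\sum_s(2^sd_s(t))^2\le C$ for every $t\in\mathcal{E}$, where $d_s(t)$ is the $\ell^2$-diameter of the cell of $\cA_s$ containing $t$. It thus suffices to find a map $\iota\colon\cB_V\to\mathcal{E}$ with $\|p-q\|_1\lesssim V\|\iota p-\iota q\|_{\ell^2}$, and to pull back the partitions.

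Let $Q$ be the quantile function of $X$. For nondecreasing $f\colon[0,1]\to[0,1]$ and $w\in[0,2]$, let $\Phi_f(w)$ be the length of the initial interval $\{u\in(0,1):u+f(Q(u))\le w\}$. The function $\Phi_f$ is $1$-Lipschitz and takes values in $[0,1]$. By Fubini's theorem,
\[
\|f-g\|_1=\int_0^2|\Phi_f-\Phi_g|\le\sqrt2\,\|\Phi_f-\Phi_g\|_{L^2[0,2]} .
\]
By Parseval's identity, the coefficients of $\Phi_f$ in the cosine basis of $L^2[0,2]$ satisfy $\sum_ii^2t_i^2\le C$. Write each $p\in\cB_V$ as $(1+V)(f_1-f_2)$, with $f_1,f_2$ nondecreasing and valued in $[0,1]$. Define $\iota p$ by interleaving the coefficients of $\Phi_{f_1}$ and $\Phi_{f_2}$ and dividing by a universal constant.
\end{proof}

\begin{lemma}\label{lem:signs}
For every $\zeta>0$ there is $\kappa>0$ with the following property. Let $X$ be uniform on $[0,1]^d$ and let $J\ge1$. Let $g_v(y,x)$ be finitely many measurable functions that are smooth in $y$ and vanish for $y\notin(1/4,3/4)$. Suppose that
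\begin{enumerate}[label=(\alph*)]
\item $|g_v|\le\eta$, $|\partial_yg_v|\le\kappa$ and $n\iint(\partial_yg_v)^2\le\kappa^2$ for every $v$;
\item for each $x$, the sets $\{y:\partial_yg_v(y,x)\ne0\}$ are pairwise disjoint;
\item for almost every $x$, there are at most $2^J$ sets of indices, called chains, each of size at most $J$, such that for every $y$ the set $\{v:g_v(y,x)\ne0\}$ lies in a chain.
\end{enumerate}
Then \eqref{eq:family} defines a law $F_\theta$ for each $\theta$. Under independent uniform signs, the expected revenue of any strategy is at most $r_\circ+\zeta\eta J$.
\end{lemma}

\begin{proof}
Let $g_\theta=\sum_v\theta_vg_v$ and $f_\theta=f_0-\partial_y(g_\theta/y)$. By (a) and (b), $|\partial_yg_\theta|\le\kappa$, so $|g_\theta|\le\kappa$ and $|f_\theta-f_0|\le20\kappa$. The perturbation is confined to $[1/4,3/4]$, where $f_0$ is bounded below. For small $\kappa$, $f_\theta$ is therefore a conditional density with revenue function $r_\theta$.

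Suppose that $\theta$ and $\theta'$ differ in at most $J$ coordinates. Then (a), (b) and the inequality $\int g^2\,dy\le\int(\partial_yg)^2\,dy$ give $\iint(f_\theta-f_{\theta'})^2\lesssim J\kappa^2/n$. Fix $q\ge2$ with $2/\sqrt{q-1}\le\zeta$. For $w$ close to zero, $(1+w)^q\le1+qw+q^2w^2$. Apply this to $w=f_\theta/f_{\theta'}-1$. If $\kappa$ is small in terms of $q$, we obtain $\iint f_\theta^qf_{\theta'}^{1-q}\le1+J/n$. The densities $P_\theta$ of the whole sample then satisfy
\begin{equation}\label{eq:renyi}
\int P_\theta^qP_{\theta'}^{1-q}\le e^J .
\end{equation}

Fix $x$ and a chain $\cC$. Let $U$ be the uniform law of the signs in $\cC$, let $\Pi$ be their posterior law, and put $H_\cC=\mathrm{KL}(\Pi\|U)$. Jensen's inequality gives $e^{(q-1)H_\cC}\le\int(d\Pi/dU)^q\,dU$. The expectation of the right side is the $U$-average of $\int P_{\theta_\cC}^qP^{1-q}$. Here $P_{\theta_\cC}$ is the mixture over the signs outside $\cC$, and $P$ is the mixture over all signs. The map $(a,b)\mapsto a^qb^{1-q}$ is jointly convex. Coupling the signs outside $\cC$ and using \eqref{eq:renyi}, we bound this expectation by $e^J$. As there are at most $2^J$ chains,
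\[
\E\max_\cC H_\cC\le\frac{\log(2^Je^J)}{q-1}\le\frac{2J}{q-1}.
\]

Let $\bar\theta_v$ be the posterior mean of $\theta_v$. Since $U$ is a product law, $H_\cC$ is at least the sum of the marginal divergences. Pinsker's inequality then gives $\sum_{v\in\cC}\bar\theta_v^2\le2H_\cC$. By (c), the posterior mean of $r_\theta(y,x)$ is, for every $y$, at most
\[
r_\circ+\eta\max_\cC\sum_{v\in\cC}|\bar\theta_v|\le r_\circ+\eta\sqrt{2J\max_\cC H_\cC}.
\]
The expectation of this bound is at most $r_\circ+2\eta J/\sqrt{q-1}\le r_\circ+\zeta\eta J$. Integrate over $x$.
\end{proof}

\end{document}
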